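\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\gin}{g_{\rm in}}
\newcommand{\hin}{h_{\rm in}}

\title[Uniqueness for the Boltzmann equation with vacuum]{Uniqueness of bounded solutions to the non-cutoff Boltzmann equation in the presence of vacuum}
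\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatially inhomogeneous Boltzmann equation without angular cutoff, for initial data that are only bounded and measurable, with decay in velocity. We prove that bounded distributional solutions with such decay are unique when the angular singularity is mild ($s<1/25$ if $\gamma>-2$). No continuity, lower bound, smallness or spatial decay is required of the data or of either solution. In this range of $s$, the result answers the uniqueness question left open by Henderson, Snelson and Tarfulea, including the case with vacuum.

We also prove Lipschitz dependence on the data in a weak norm, and convergence of Grad's cutoff approximation at an algebraic rate. As an application, the equation for a steep inverse power law potential is locally well-posed for all measurable data lying below a Gaussian.
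\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the Cauchy problem for the Boltzmann equation
\begin{equation}\label{e.boltzmann}
(\partial_t+v\cdot\nabla_x)f=Q(f,f),\qquad f(0,\cdot,\cdot)=\fin .
\end{equation}
Here $f(t,x,v)\geq0$ is the density of gas particles with position $x\in\R^3$ and velocity $v\in\R^3$ at time $t$, and $Q$ is the collision operator without angular cutoff. See \cite{villani} for background.

The goal of this paper is to show that a bounded initial datum determines the solution, however rough it is and wherever it vanishes. For soft potentials, Henderson, Snelson and Tarfulea \cite{HST} solved \eqref{e.boltzmann} locally in time for every nonnegative datum in a weighted $L^\infty$ space. Their uniqueness theorem needs two further hypotheses: $\fin$ must be H\"older continuous, and the gas must have no vacuum regions. They asked whether uniqueness holds for rough data. For data with vacuum, they judged that new ideas would be needed and left open whether the statement is even true \cite[Section 1.5.2]{HST}.

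Vacuum is the more serious of the two obstacles. The difference of two solutions satisfies an equation in which $2s$ velocity derivatives fall on one of the solutions, where $2s$ is the order of $Q$. For rough data, these derivatives have so far been controlled through the diffusion in $Q$. The strength of this diffusion is proportional to the amount of gas present, so nothing uniform is left of it near a vacuum.

We remove both hypotheses when $s$ lies below an explicit threshold. The proof makes no use of coercivity, and it gains regularity only from the transport operator, through velocity averaging. The threshold is small, and we do not settle the question for larger $s$.

\subsection{The collision operator}

For functions $G,F$ of the velocity,
\[
Q(G,F)(v)=\int_{\R^3}\int_{\Sp}B(|v-v_*|,\theta)\,[G(v_*')F(v')-G(v_*)F(v)]\dd\sigma\dd v_*,
\]
where $\theta$ is the angle between $\sigma$ and $v-v_*$, and
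\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
The standard non-cutoff kernels are
\begin{equation}\label{e.standard}
B(r,\theta)=r^\gamma b(\cos\theta),\qquad c_b\,\theta^{-1-2s}\leq b(\cos\theta)\sin\theta\leq c_b^{-1}\theta^{-1-2s}.
\end{equation}
A repulsive potential $|x|^{1-p}$ gives $\gamma=(p-5)/(p-1)$ and $s=1/(p-1)$.

Replacing $B(r,\theta)$ by $[B(r,\theta)+B(r,\pi-\theta)]1_{\{\theta\leq\pi/2\}}$ does not change $Q(f,f)$. After this replacement, \eqref{e.standard} is a special case of the following hypothesis, which is all we use:
\begin{equation}\label{e.B}
B\geq0,\qquad B=0\ \text{ for }\theta>\tfrac\pi2,\qquad |\partial_r^jB(r,\theta)|\leq\Lambda\, r^{\gamma-j}\theta^{-2-2s}\ \text{ for }0\leq j\leq5 .
\end{equation}
It involves no lower bound and no regularity in $\theta$. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The \emph{cutoff kernels} are
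\[
B_\eps(r,\theta)=B(r,\theta)\,1_{\{\theta>\eps\}}\,\zeta(\eps r),\qquad 0<\eps\leq1,
\]
and we put $B_0=B$. They satisfy \eqref{e.B} with a constant independent of $\eps$.

We work with the transpose of $Q(G,\cdot)$, which is
\[
\cA_Gu(v)=\int_{\R^3}\int_{\Sp}B(|v-v_*|,\theta)\,G(v_*)\,[u(v')-u(v)]\dd\sigma\dd v_* .
\]
Thus $\int Q(G,F)u\dd v=\int F\cA_Gu\dd v$. We write $Q_\eps$ and $\cA_G^\eps$ when the kernel is $B_\eps$.

\subsection{Main results}

Throughout the paper,
\begin{equation}\label{e.range}
-3<\gamma<1,\qquad 0<s<s_0(\gamma):=\begin{cases}1/25,&\gamma>-2,\\ (3+\gamma)^2/72,&\gamma\leq-2.\end{cases}
\end{equation}
Velocity decay is measured with the weight
\[
w(v)=\begin{cases}\vv,&\gamma\leq0,\\ e^{a\vv},&\gamma>0,\end{cases}
\]
where $\vv=(1+|v|^2)^{1/2}$ and $a>0$ is fixed but may be arbitrarily small.

A \emph{weak solution} on $[0,T]$ is a measurable function $f$ such that
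\begin{equation}\label{e.weak}
\int_{\R^6}\fin\,\varphi(0)\dd x\dd v+\int_0^T\!\!\int_{\R^6}f\,\big[(\partial_t+v\cdot\nabla_x)\varphi+\cA_f\varphi\big]\dd x\dd v\dd t=0
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\R^6)$. This is the usual distributional formulation. Since $s<1/2$, the integrals converge absolutely for the functions considered below.

Our main result is the following.

\begin{theorem}\label{t:uniqueness}
Assume \eqref{e.B} and \eqref{e.range}. Let $f$ and $g$ be weak solutions of \eqref{e.boltzmann} on $[0,T]$ with the same initial datum, and suppose that for some $K>0$,
\begin{equation}\label{e.class}
0\leq f,g\leq K\,w(v)^{-250}.
\end{equation}
Then $f=g$ almost everywhere in $[0,T]\times\R^6$.
\end{theorem}

A few remarks on the statement:
\begin{itemize}
\item The result is unconditional in the class \eqref{e.class}. Neither solution needs to have any regularity, to satisfy an entropy inequality, or to come from an approximation scheme. The datum may vanish on an arbitrary measurable set.

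\item As in \cite{HST}, nothing is assumed as $|x|\to\infty$, so periodic solutions are included. The conclusion holds on the whole interval $[0,T]$.

\item For $\gamma\leq0$, condition \eqref{e.class} asks for polynomial decay of a fixed order, which we have not tried to lower. For $\gamma>0$, any exponential rate is enough.
\end{itemize}

Theorem \ref{t:uniqueness} is a special case of a stability estimate that also allows the two kernels to differ. Let $\alpha=\min\{2(s_0-s),1-\gamma\}>0$.

\begin{theorem}\label{t:stability}
Assume \eqref{e.B} and \eqref{e.range}, and let $\eps_1,\eps_2\in[0,1]$. Let $f$ and $g$ be weak solutions on $[0,T]$ for the kernels $B_{\eps_1}$ and $B_{\eps_2}$, with data $\fin$ and $\gin$, that satisfy \eqref{e.class}. Then
\begin{multline*}
\sup_{x_0\in\R^3}\|\vv^{10}(f-g)\|_{L^2((0,T)\times B_1(x_0);H^{-1}_v)}\\
\leq C\sup_{x_0\in\R^3}\|w^{180}(\fin-\gin)\|_{L^2(B_1(x_0)\times\R^3)}+C(\eps_1+\eps_2)^\alpha ,
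\end{multline*}
where $C$ depends only on $\gamma$, $s$, $\Lambda$, $a$, $K$ and $T$.
\end{theorem}

In particular, the mass, momentum and energy densities, measured locally in $L^2_{t,x}$, are Lipschitz functions of the initial datum.

\subsection{Application: well-posedness for bounded data}

For soft potentials, Theorem \ref{t:uniqueness} combines with the existence theory of \cite{HST}.

\begin{corollary}\label{c:soft}
Let $B$ be given by \eqref{e.standard}, with $-3<\gamma<0$ and $0<s<s_0(\gamma)$. Let $\fin\geq0$ be measurable with $\vv^{250}\fin$ bounded. For some $T>0$, there is exactly one weak solution $f\geq0$ on $[0,T]$ with $\vv^{250}f$ bounded. If $\fin$ is bounded below by a positive constant on some ball of $\R^6$, this solution is classical for $t>0$.
\end{corollary}

Theorem \ref{t:stability} also yields existence directly, and this covers hard potentials.

\begin{corollary}\label{c:gaussian}
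Assume \eqref{e.B} and \eqref{e.range}. Let $\fin$ be measurable with $0\leq\fin\leq Ne^{-c\vv^2}$ for some $N,c>0$. For some $T>0$, there is a weak solution on $[0,T]$ with $0\leq f\leq Ne^{-c\vv^2/2}$, and it is unique in the class \eqref{e.class}. The solutions $f^\eps$ for the cutoff kernels $B_\eps$ exist on the same interval, and $f^\eps-f=O(\eps^\alpha)$ in the norm of Theorem \ref{t:stability}.
\end{corollary}

This applies to the potentials $|x|^{1-p}$ for all $p>26$.

\subsection{Related work}

\subsubsection{Prior uniqueness results and comparison}

The known results for large data fall into three groups.

\begin{itemize}
\item \emph{Regular solutions.} Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY11} prove uniqueness when a solution has $2s$ velocity derivatives, uniformly in $(t,x)$. Li, Li and Xu \cite{LLX} treat hard potentials, for solutions with three derivatives in $x$ and a mass density bounded below.

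\item \emph{Rough solutions without vacuum.} The uniqueness theorem of \cite{HST} holds for $\gamma<0$ and all $s\in(0,1)$, for H\"older continuous data with a uniform lower bound. Deng and Sakamoto \cite{DS} consider a range of soft potentials and require one solution to have a Gaussian lower bound and logarithmic regularity in $x$. For the Landau equation, Henderson and Wang \cite{HW} weaken the regularity in $v$ to a logarithmic modulus. Wang \cite{Wang} proves uniqueness of uniformly continuous solutions of that equation when the diffusion matrix is bounded below. Alonso, Gualdani and Sun \cite{AGS} treat Landau-type models, including the Landau equation with added viscosity.

\item \emph{Spatially homogeneous solutions.} Much more is known here; see \cite{DM,FG}. The mass density is then constant, so vacuum does not occur.
\end{itemize}

Each of the inhomogeneous results for the Boltzmann equation asks for some regularity of the datum or of a solution. To our knowledge, Theorem \ref{t:uniqueness} is the first for the non-cutoff equation that asks for none, with or without vacuum. It does not contain the results above, which allow stronger singularities. Uniqueness of the renormalized solutions of \cite{AV} is a different question. For hard spheres, non-uniqueness of renormalized solutions has been announced in \cite{OpenAI}.

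\subsubsection{Methods}

Several ingredients of the proof come from earlier work. Measuring the difference of two solutions in a norm of negative order is central to \cite{AGS,DS}. The paper \cite{DS} also exploits a negative norm in the first argument of $Q$ and a gain of integrability. Wang \cite{Wang} closes his estimate by duality against a backward equation, as we do. He obtains the regularity of the backward solution from an estimate that requires ellipticity and continuous coefficients.

Lemma \ref{l:averaging} is a velocity averaging lemma \cite{GLPS}, proved by the method of Bouchut and Desvillettes \cite{BD99}. Lemma \ref{l:trilinear} is a form of Lions' smoothing property of the gain term \cite{Lions}, proved along the lines of \cite{BD98}. Spatial weights that depend on the velocity are used in \cite{MY,HST}, and time-dependent Gaussians in \cite{AMUXY10}.

The new ingredient is Proposition \ref{p:backward}. It gives Sobolev regularity for the backward equation when the coefficient is discontinuous and may vanish.

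\subsection{Difficulties and proof ideas}

We ignore weights in this discussion and write $\cT=\partial_t+v\cdot\nabla_x$. The difference $h=f-g$ solves
\[
\cT h=Q(g,h)+Q(h,f).
\]
Since $f$ is only bounded, the last term is a distribution of order $2s$. Given $\psi$, let $u$ solve
\[
-\cT u-\cA_gu=\psi,\qquad u(T)=0 .
\]
Then $\int h\psi=\int f\cA_hu$. The operator $\cA_h$ depends on $h$ only through averages, and for $\kappa>2s$ we show that
\[
\Big|\int f\cA_hu\Big|\lesssim\|f\|_{L^\infty}\|h\|_{L^2_{t,x}H^{-1}_v}\|u\|_{L^2_{t,x}H^\kappa_v}.
\]
(For $\gamma\leq-2$, a smaller index replaces $1$.) Uniqueness therefore follows if $\psi\mapsto u$ maps $L^2_{t,x}H^1_v$ into $L^2_{t,x}H^\kappa_v$ with small norm.

This is not a routine propagation of regularity. Transport converts roughness in $x$ into roughness in $v$, and both $\psi$ and $g$ are rough in $x$. There is no coercivity to compensate. We use three observations.

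\begin{enumerate}
\item Because $g$ solves a kinetic equation, it has almost half a derivative in $x$ when measured in $H^{-1}_v$. This is the norm through which $\cA_g$ depends on $g$.

\item Galilean shifts commute with $\cT$. Comparing $u$ with its shift by $z$ produces an error that is the product of an increment of $g$ and $2s$ derivatives of $u$. Both factors lie in $L^2$, so the error is of size $|z|^\beta$, with $\beta$ close to $1/2$, but only in $L^1$.

\item The lost integrability can be recovered by splitting $\psi$ in frequency. The high frequencies contribute little to $u$ in $L^2$, by the dual form of the averaging lemma. The low frequencies contribute a bounded function, by the maximum principle.
\end{enumerate}

Interpolating between these $L^1$ and $L^\infty$ bounds shows that the increments of $u$ are $O(|z|^{\kappa_1})$ in $L^2$. The exponent $\kappa_1$ stays positive as $s\to0$, and the threshold $s_0$ comes from the requirement $\kappa_1>2s$.

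\subsection{Open problems}

\subsubsection{Stronger singularities}
We have no reason to think that $1/25$ is sharp. The main loss is the use of Bernstein's inequality in the third step, which ignores dispersion. We do not know the largest $s$ for which Theorem \ref{t:uniqueness} holds, or whether it holds for Maxwell molecules ($s=1/4$).

\subsubsection{Velocity decay}
Existence holds in \cite{HST} with decay of any order above $3+\gamma+2s$. Our method loses many moments and does not reach this exponent. For $\gamma>0$ it does not cover polynomial tails, although these are propagated for a short time \cite{GHS}.

\subsection{Notation}

We write $A\lesssim A'$ if $A\leq CA'$, where $C$ depends only on $\gamma$, $s$, $\Lambda$, $a$, $K$ and $T$. In particular, $C$ does not depend on the cutoff parameters or on the damping parameter $\lambda$ introduced below. We abbreviate $F'=F(v')$, $F_*=F(v_*)$, $F_*'=F(v_*')$ and $\gamma_+=\max\{\gamma,0\}$. In Sections \ref{s:backward} and \ref{s:uniqueness}, norms and integrals with no stated domain are taken over $(0,T)\times\R^6$, or over $\R^6$ for initial data.

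\subsection{Outline of the paper}

Section \ref{s:prelim} fixes the exponents and norms and proves the averaging lemma. Section \ref{s:collision} contains the estimates for the collision operator. Section \ref{s:backward} establishes the regularity of the backward equation. Section \ref{s:uniqueness} proves Theorems \ref{t:uniqueness} and \ref{t:stability}, and Section \ref{s:existence} proves the two corollaries.

\section{Preliminaries}\label{s:prelim}

\subsection{Exponents}

Set $\nu=1$ if $\gamma>-2$, and $\nu=(3+\gamma)/3$ if $\gamma\leq-2$. Define
\begin{equation}\label{e.exponents}
\kappa=2s_0,\qquad \beta=\frac{\min\{\nu,1/2\}}{1+\kappa},\qquad D=\frac32+\Big(\frac32-\nu\Big)\frac\beta\nu,\qquad \kappa_1=\frac{\beta^2}{D+2\beta}.
\end{equation}
Then $\nu<3+\gamma$, $\kappa\leq\nu$, $\beta\leq\nu$, $\beta<1/2$, and
\begin{equation}\label{e.gap}
2s<\kappa<\kappa_1 .
\end{equation}
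Indeed, if $\gamma>-2$, then $\beta=25/54$ and $\kappa_1=625/7749>2/25$. If $\gamma\leq-2$, then $\kappa=\nu^2/4\leq1/36$ and $D+2\beta\leq3+\nu\leq10/3$, so that $\kappa_1\geq\frac3{10}(\frac{36}{37})^2\nu^2>\kappa$.

\subsection{Localized norms}

Fix $0\leq\chi\in C_c^\infty(B_1)$ such that the translates $\chi_j=\chi(\cdot-j)$, $j\in\Z^3$, sum to $1$. Put $w_j=w(j)$. We use freely that $\vv\lesssim w(v)$, and that $w(v)$ is comparable to $w_j$ when $|v-j|\lesssim1$. For $i,j\in\Z^3$, let
\[
\|F\|_{i,j,\mu}=\|\chi_j(v)F\|_{L^2((0,T)\times B_1(i);H^\mu_v)},
\]
and define
\[
\|G\|_{X^\mu_n}=\sup_{i,j}\,w_j^{n}\|G\|_{i,j,\mu},\qquad \|u\|_{Z^\mu_n}=\sup_{i,j}\,\br i^4w_j^{-n}\|u\|_{i,j,\mu}.
\]
The $X$ norms measure densities, which decay in $v$ but not in $x$. The $Z$ norms measure test functions.

For $z=(z_1,z_2)\in\R^6$ with $|z|\leq1$, the \emph{Galilean shift} is
\[
\tau_zF(t,x,v)=F(t,x+z_1+tz_2,v+z_2).
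\]
It is bounded in the $X$ and $Z$ norms, uniformly in $z$. It commutes with $\cT=\partial_t+v\cdot\nabla_x$, and $\tau_z(\cA_Gu)=\cA_{\tau_zG}\tau_zu$.

\subsection{Geometry of collisions}

We have
\begin{equation}\label{e.geometry}
|v'-v|=|v-v_*|\sin\tfrac\theta2,\qquad|v'-v_*|=|v-v_*|\cos\tfrac\theta2,\qquad|v'|\leq|v|+|v_*|\sin\tfrac\theta2 .
\end{equation}
For the last inequality, write $\sigma=\cos\theta\,\frac{v-v_*}{|v-v_*|}+\sin\theta\,e$ with $e\perp v-v_*$. Then
\[
|v'|^2=|v|^2\cos^2\tfrac\theta2+|v_*|^2\sin^2\tfrac\theta2+|v-v_*|\,(v\cdot e)\sin\theta,
\]
and $|v-v_*||v\cdot e|\leq|v\wedge v_*|\leq|v||v_*|$.

Polar coordinates centered at $v_*$, respectively at $v$, give two classical changes of variables (see \cite{ADVW}). For $\Phi,H\geq0$,
\begin{align}
\iint\Phi(|v-v_*|,\theta)H'\dd\sigma\dd v&=\iint\Phi\Big(\frac{|v-v_*|}{\cos(\theta/2)},\theta\Big)\frac{H}{\cos^3(\theta/2)}\dd\sigma\dd v,\label{e.regular}\\
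\iint\Phi(|v-v_*|,\theta)H'\dd\sigma\dd v_*&=\iint\Phi\Big(\frac{|v-v_*|}{\sin(\theta/2)},\theta\Big)\frac{H_*}{\sin^3(\theta/2)}\dd\sigma\dd v_*.\label{e.singular}
\end{align}
Since $1-\cos(\theta/2)\leq\theta^2$, \eqref{e.regular} and \eqref{e.B} imply the cancellation estimate
\begin{equation}\label{e.cancellation}
\Big|\iint B_\eps\,(H'-H)\dd\sigma\dd v\Big|\lesssim\int|v-v_*|^\gamma H\dd v .
\end{equation}

\subsection{Velocity averaging}

\begin{lemma}\label{l:averaging}
Suppose that $y\in L^2((0,T)\times\R^6)$ solves $\cT y=F\in L^2_{t,x}H^{-\kappa}_v$, with initial datum $y_0\in L^2(\R^6)$. Then
\[
\|y\|_{L^2_tH^\beta_xH^{-\nu}_v}\lesssim\|y_0\|_{L^2}+\|y\|_{L^2}+\|F\|_{L^2_{t,x}H^{-\kappa}_v}.
\]
\end{lemma}

\begin{proof}
Extend $y$ to $-1<t<0$ by free transport, and extend $F$ by zero. Take the Fourier transform in $(x,v)$, with dual variables $(k,\xi)$. It is enough to consider $|k|\geq1$. For $0<\ell\leq1$,
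\[
\hat y(t,k,\xi)=\hat y(t-\ell,k,\xi+\ell k)+\int_0^\ell\hat F(t-\tau,k,\xi+\tau k)\dd\tau .
\]
Let $R=|k|^{1/(1+\kappa)}$ and $L=R/|k|\leq1$. Square the identity, average over $\ell\in(0,L)$, multiply by $\br\xi^{-2\nu}$, and integrate. After a shift of variables,
\[
\int_0^T\!\!\int\br\xi^{-2\nu}|\hat y|^2\dd\xi\dd t\lesssim\int_{-1}^T\!\int I(\xi)\Big(\frac1L|\hat y|^2+L|\hat F|^2\Big)\dd\xi\dd t,
\qquad I(\xi)=\int_0^L\br{\xi-\tau k}^{-2\nu}\dd\tau .
\]
Put $\bar\nu=\min\{\nu,1/2\}$. Since $\nu\neq1/2$, we have $I(\xi)\lesssim LR^{-2\bar\nu}$. For $|\xi|>2R$ we also have $I(\xi)\lesssim L\br\xi^{-2\nu}$. As $\kappa\leq\nu$, it follows that $\br\xi^{2\kappa}I(\xi)\lesssim LR^{2\kappa-2\bar\nu}$ for all $\xi$. Because $LR^\kappa=1$, the integrand on the right is at most a constant times
\[
R^{-2\bar\nu}\big(|\hat y|^2+\br\xi^{-2\kappa}|\hat F|^2\big).
\]
Finally, $R^{-2\bar\nu}=|k|^{-2\beta}$, and we integrate in $k$.
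\end{proof}

\section{Estimates for the collision operator}\label{s:collision}

\subsection{A trilinear estimate}

We apply the main estimate to several pieces of the kernel. Let $\tilde B$ be any kernel supported in $\theta\leq\pi/2$, and let $\tilde\cA_G$ be the corresponding operator. For $\mu\in[0,1]$, set
\[
\Theta_\mu(\tilde B)=\sum_{\vartheta\in\{1,\frac12,\frac14,\dots\}}\vartheta^{2+\mu}\,\sup\Big\{\frac{r^j|\partial_r^j\tilde B(r,\theta)|}{\max\{r^\gamma,r\}}:\ r>0,\ \vartheta<\theta\leq2\vartheta,\ 0\leq j\leq5\Big\}.
\]
By \eqref{e.B} and $\kappa>2s$,
\begin{equation}\label{e.Theta}
\Theta_\kappa(B_\eps)\lesssim1,\qquad\Theta_\kappa(B-B_\eps)\lesssim\eps^\alpha,\qquad\Theta_0(B1_{\{\theta>\eps\}})+\Theta_0(B_\eps)\lesssim\eps^{-2s}.
\end{equation}
For the middle bound, note that $B-B_\eps$ is the sum of $B1_{\{\theta\leq\eps\}}$ and a kernel supported where $r\geq1/\eps$. On that set, $r^\gamma\leq\eps^{1-\gamma}r$.

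\begin{lemma}\label{l:trilinear}
Let $F\in L^\infty(\R^3)$ be supported in $B_1(j)$, let $G\in L^2(\R^3)$ be supported in $B_1(l)$, and let $u\in H^\mu(\R^3)$. Then
\[
\Big|\int F\,\tilde\cA_Gu\dd v\Big|\lesssim\Theta_\mu(\tilde B)\,\br{j-l}^2\,\|F\|_{L^\infty}\|G\|_{H^{-\nu}}\|u\|_{H^\mu}.
\]
\end{lemma}

\begin{proof}
For fixed $v-v_*$ and $\sigma$, the map $v\mapsto v'$ is a translation of length at most $\theta|v-v_*|$. Hence the integral converges absolutely when $\Theta_\mu(\tilde B)<\infty$, and we may treat each dyadic range $\vartheta<\theta\leq2\vartheta$ separately.

\smallskip
\noindent\emph{Step 1: Kernels that depend only on the angle.}
Let $b(\theta)$ be complex-valued, with $|b|\leq1$, and supported in such a range and in $\theta\leq\pi/2$. Let $F$ be supported in $B_2(j)$ and $G$ in $B_1(0)$. We claim that
\begin{equation}\label{e.model}
\Big|\iiint b(\theta)\,FG_*\,(u'-u)\dd\sigma\dd v_*\dd v\Big|\lesssim\vartheta^{2+\mu}\br j\,\|F\|_{L^2}\|G\|_{H^{-1}}\|u\|_{H^\mu}.
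\end{equation}
By Bobylev's identity \cite[Appendix]{ADVW}, the integral is a constant multiple of $\int J(\xi)\hat u(-\xi)\dd\xi$, where
\[
J(\xi)=\int_{\Sp}b(\theta)\big[\hat F(\xi^+)\hat G(\xi^-)-\hat F(\xi)\hat G(0)\big]\dd\sigma,\qquad\xi^\pm=\frac{\xi\pm|\xi|\sigma}2 .
\]
Here $\theta$ is the angle between $\xi$ and $\sigma$, so $|\xi^-|=|\xi^+-\xi|\leq\vartheta|\xi|$.

Since $G$ is supported in $B_1$, $\hat G$ is unchanged by convolution with a fixed Schwartz function. Therefore
\[
\br\eta^{-2}\big(|\hat G|^2+|\nabla\hat G|^2\big)(\eta)\lesssim\int\br{\eta-\eta'}^{-4}\br{\eta'}^{-2}|\hat G(\eta')|^2\dd\eta'.
\]
It follows that $|\hat G|+|\nabla\hat G|\lesssim\|G\|_{H^{-1}}$ on $B_1$. It also follows that
\begin{equation}\label{e.trace}
\int_\Sigma\br\eta^{-2}|\hat G(\eta)|^2\dd S(\eta)\lesssim\|G\|_{H^{-1}}^2\qquad\text{uniformly over all spheres }\Sigma .
\end{equation}
In the same way, $F^\sharp(\xi)=\sup_{B_1(\xi)}(|\hat F|+|\nabla\hat F|)$ satisfies $\|F^\sharp\|_{L^2}\lesssim\br j\|F\|_{L^2}$.

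If $\vartheta|\xi|\leq1$, the mean value theorem gives
\[
|J(\xi)|\lesssim\vartheta^2\cdot\vartheta|\xi|\,F^\sharp(\xi)\|G\|_{H^{-1}}\leq\vartheta^{2+\mu}|\xi|^\mu F^\sharp(\xi)\|G\|_{H^{-1}}.
\]
If $\vartheta|\xi|>1$, then $\br{\xi^-}\lesssim\vartheta|\xi|$, and $\xi^-$ ranges over part of a sphere of radius $|\xi|/2$. So \eqref{e.trace} gives $\int_{\theta\leq2\vartheta}|\hat G(\xi^-)|^2\dd\sigma\lesssim\vartheta^2\|G\|_{H^{-1}}^2$. By Cauchy--Schwarz,
\[
|J(\xi)|\lesssim\|G\|_{H^{-1}}\Big[\vartheta\Big(\int|b(\theta)|\,|\hat F(\xi^+)|^2\dd\sigma\Big)^{1/2}+\vartheta^2|\hat F(\xi)|\Big].
\]
By \eqref{e.regular} with $(v,v_*)=(\xi,0)$, the bracket has $L^2_\xi$ norm $\lesssim\vartheta^2\|F\|_{L^2}$. Since $\br\xi^{-\mu}\leq\vartheta^\mu$ in this region, \eqref{e.model} follows.

\smallskip
\noindent\emph{Step 2: Smooth dependence on $v-v_*$.}
Replace $b(\theta)$ by $\Psi(v-v_*,\theta)$, where $\Psi(\cdot,\theta)$ is supported in a fixed ball of radius $3$ and has $C^5$ norm at most $A$. Then \eqref{e.model} holds with an extra factor $A$. Indeed,
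\[
\Psi(v-v_*,\theta)=\int b_\eta(\theta)\,e^{i\eta\cdot v}e^{-i\eta\cdot v_*}\dd\eta,\qquad|b_\eta|\lesssim A\br\eta^{-5}.
\]
Modulation preserves the supports and $\|F\|_{L^2}$, and it increases $\|G\|_{H^{-1}}$ by a factor $\lesssim\br\eta$.

\smallskip
\noindent\emph{Step 3: Decomposition in the relative speed.}
Let $\Gamma$ be the supremum in the definition of $\Theta_\mu$ for the range under consideration. Write $1=\varphi_\infty(r)+\sum_R\varphi(r/R)$, where $R\leq1$ is dyadic, $\varphi$ is smooth and supported in $[1/4,1]$, and $\varphi_\infty$ is smooth and vanishes for $r\leq1/2$.

For the piece $\varphi_\infty\tilde B$, we translate $l$ to the origin. Only $v-v_*\in B_2(j-l)$ matters, so Step 2 applies with $A\lesssim\Gamma\br{j-l}$. This gives the desired bound, since $\nu\leq1$.

For the piece at scale $R$, we rescale the velocities by $R$ and put $G_R=G(R\,\cdot)$, $u_R=u(R\,\cdot)$. Split $G_R=\sum_p\chi_pG_R$. In the $p$th term, $v$ and $v'$ lie in $B_2(p)$. We may thus restrict $F(R\,\cdot)$ to that ball and replace $u_R$ by $\tilde\chi_pu_R$, where $\tilde\chi_p=\tilde\chi(\cdot-p)$ is a smooth cutoff equal to $1$ on $B_2(p)$. Step 2, centered at $p$ and with $A\lesssim\Gamma R^\gamma$, bounds the piece by
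\[
\Gamma\vartheta^{2+\mu}R^{6+\gamma}\|F\|_{L^\infty}\sum_p\|\chi_pG_R\|_{H^{-\nu}}\|\tilde\chi_pu_R\|_{H^\mu}
\lesssim\Gamma\vartheta^{2+\mu}R^{6+\gamma}\|F\|_{L^\infty}\|G_R\|_{H^{-\nu}}\|u_R\|_{H^\mu}.
\]
We used Cauchy--Schwarz and the square summability of localized Sobolev norms. Now $\|G_R\|_{H^{-\nu}}\leq R^{-3/2-\nu}\|G\|_{H^{-\nu}}$ and $\|u_R\|_{H^\mu}\leq R^{-3/2}\|u\|_{H^\mu}$. The resulting factor $R^{3+\gamma-\nu}$ is summable, and summing over $\vartheta$ completes the proof.
\end{proof}

In the global version, we allow the kernel to depend on the location of $v_*$.

\begin{corollary}\label{c:trilinear}
Let $\tilde B_l$, $l\in\Z^3$, be kernels with operators $\tilde\cA^l$, and put $\tilde\cA_G=\sum_l\tilde\cA^l_{\chi_lG}$. Let $0\leq n\leq241$ and $|F|\leq w^{-n-9}$. Then
\[
\Big|\int_0^T\!\!\int_{\R^6}F\,\tilde\cA_Gu\Big|\lesssim\|u\|_{Z^\mu_n}\,\sup_{i,l}\,\Theta_\mu(\tilde B_l)\,w_l^{\varrho n+9}\|G\|_{i,l,-\nu}
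\]
with $\varrho=1$. If $\gamma>0$, one may take $\varrho=3/4$. If each $\tilde B_l$ is supported in $\theta\leq1/\br l$, one may take $\varrho=0$.
\end{corollary}

\begin{proof}
Split $F=\sum_j\chi_jF$ and $u=\sum_p\chi_pu$. By \eqref{e.geometry}, the term with indices $(j,l,p)$ vanishes unless
\[
|p|\leq|j|+|l|\sin(\theta_l/2)+C,
\]
where $\theta_l\leq\pi/2$ is the largest angle in the support of $\tilde B_l$. There are $\lesssim\br j^3\br l^3$ such $p$. Since $\sin(\pi/4)<3/4$, they satisfy $w_p\lesssim w_jw_l^\varrho$ in each of the three cases. Apply Lemma \ref{l:trilinear}, and then Cauchy--Schwarz on $(0,T)\times B_1(i)$. The integral is bounded by the claimed quantity times $\sum_{i,j,l}\br i^{-4}w_j^{-4}w_l^{-4}$, which is finite.
\end{proof}

\subsection{Regularity of the coefficient}

\begin{lemma}\label{l:Qbound}
Let $|g|\leq Kw^{-250}$, $0\leq n\leq244$ and $\eps\in[0,1]$. Then
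\[
\|\chi_jQ_\eps(g,y)\|_{H^{-\kappa}(\R^3)}\lesssim w_j^{6-n}\|w^ny\|_{L^2(\R^3)} .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in H^\kappa$ be supported in $B_1(j)$, and put $\omega=v-v_*$. If $\varphi'\neq\varphi$, then $v$ or $v'$ lies in $B_1(j)$. In both cases, \eqref{e.geometry} gives $w_j\lesssim w(v)w(v_*)$ and $\br\omega\lesssim w_jw(v_*)$. Hence
\[
|g_*|\lesssim w(v_*)^{-n-6}\lesssim w(v)^nw_j^{6-n}\br\omega^{-6}.
\]
For fixed $(\omega,\sigma)$, we have $\|\varphi'-\varphi\|_{L^2_v}\lesssim(\theta|\omega|)^\kappa\|\varphi\|_{H^\kappa}$. Therefore
\[
\Big|\int y\,\cA_g^\eps\varphi\dd v\Big|\lesssim w_j^{6-n}\|w^ny\|_{L^2}\|\varphi\|_{H^\kappa}\iint|\omega|^{\gamma+\kappa}\br\omega^{-6}\theta^{\kappa-2-2s}\dd\sigma\dd\omega .
\]
The last integral is finite because $\kappa>2s$.
\end{proof}

\begin{lemma}\label{l:coefficient}
Let $g$ be as in Theorem \ref{t:stability}. Then $\|\tau_zg-g\|_{X^{-\nu}_{238}}\lesssim|z|^\beta$ for $|z|\leq1$.
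\end{lemma}

\begin{proof}
The bound \eqref{e.class} passes to $\gin$ by \eqref{e.weak}. Let $g_{ij}=\chi_i(x)\chi_j(v)g$. By the equation and Lemma \ref{l:Qbound} with $n=244$, we have $\|\cT g_{ij}\|_{L^2_{t,x}H^{-\kappa}_v}\lesssim w_j^{-238}$. Lemma \ref{l:averaging} then gives $\|g_{ij}\|_{L^2_tH^\beta_xH^{-\nu}_v}\lesssim w_j^{-238}$. On the Fourier side, $\tau_z-1$ is a multiplier of size $\lesssim|z|^\beta|k|^\beta+|z|^\nu|\xi|^\nu$. Thus
\[
\|\tau_zg_{ij}-g_{ij}\|_{L^2_{t,x}H^{-\nu}_v}\lesssim|z|^\beta\|g_{ij}\|_{L^2_tH^\beta_xH^{-\nu}_v}+|z|^\nu\|g_{ij}\|_{L^2}\lesssim|z|^\beta w_j^{-238}.
\]
Only a bounded number of these pieces contribute to each local norm.
\end{proof}

\section{Regularity for the backward equation}\label{s:backward}

In this section, $g$ is as in Theorem \ref{t:stability}, $\eps\in(0,1]$ is an auxiliary parameter, and $\lambda\geq1$. We study the backward problem
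\begin{equation}\label{e.backward}
-\cT u+\lambda u-\cA^\eps_gu=\psi,\qquad u(T)=0,
\end{equation}
whose solution we denote by $u=S\psi$, and the transposed forward problem
\begin{equation}\label{e.forward}
\cT y+\lambda y-Q_\eps(g,y)=\phi,\qquad y(0)=y_0 .
\end{equation}
Thanks to the cutoff, both are bounded perturbations of transport equations and are solved by the Duhamel series. All estimates below are uniform in $\eps$.

\subsection{Weighted bounds}

For $0\leq n\leq235$, define
\[
\bar m_n=w(v)^{n+1-t/T},\qquad m_n=\bar m_n\Big(\frac{\vv^2}{|x|^2+\vv^2}\Big)^4 .
\]
These weights satisfy
\begin{equation}\label{e.m}
w^n\leq\bar m_n\leq w^{n+1},\qquad w^n\br x^{-8}\leq m_n\lesssim w^{n+9}\br x^{-8}.
\end{equation}

\begin{lemma}\label{l:linear}
There is $\lambda_0\lesssim1$ such that the following holds for $\lambda\geq\lambda_0$. Let $m$ be $\bar m_n$ or a translate in $x$ of $m_n$. Then
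\[
\lambda\|u/m\|_{L^p}\lesssim\|\psi/m\|_{L^p}\quad(p=1,2),\qquad\|u/m\|_{L^\infty}\lesssim\|\psi/m\|_{L^1_tL^\infty_{x,v}},
\]
and
\[
\lambda\|my\|_{L^2}\lesssim\lambda^{1/2}\|my_0\|_{L^2}+\|m\phi\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The weight $m$ is a nondecreasing function of $\vv$, and $\br{v'}\leq\vv+|v_*|\sin(\theta/2)$. If $\gamma\leq0$, this gives $m'/m\leq(1+\theta|v_*|)^{n+9}$. If $\gamma>0$, it gives $m'/m\leq w_*^{(n+1)\sin(\theta/2)}(1+\theta|v_*|)^8$. In both cases,
\begin{equation}\label{e.ratio}
m'/m\leq1+C\theta\,w_*^{n+9}.
\end{equation}
The functions $U=u/m$ and $V=my$ solve
\[
-\cT U+(\lambda-\cT\log m+\ell)U=\cK U+\psi/m,\qquad\cT V+(\lambda-\cT\log m+\ell)V=\cK^*V+m\phi,
\]
where
\[
\ell=\iint B_\eps g_*\dd\sigma\dd v_*,\qquad\cK U=\iint B_\eps g_*\frac{m'}mU'\dd\sigma\dd v_* .
\]
The operator $\cK$ preserves positivity. Since $s<1/2$, we have $\int\theta B_\eps\dd\sigma\lesssim|v-v_*|^\gamma$. Also $\int|v-v_*|^\gamma g_*w_*^{n+9}\dd v_*\lesssim\vv^{\gamma_+}$. So \eqref{e.ratio} gives $\cK1\leq\ell+C\vv^{\gamma_+}$. Together with \eqref{e.regular} and \eqref{e.cancellation}, it gives the same bound for $\cK^*1$. By Young's inequality,
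\[
\int|U|^{p-1}\cK|U|\dd v\leq\int(\ell+C\vv^{\gamma_+})|U|^p\dd v,
\]
and likewise for $\cK^*$.

Next, $-\cT\log m\geq T^{-1}\log w-4$. Since $\gamma<1$, we can choose $\lambda_0$ so that $C\vv^{\gamma_+}+4\leq T^{-1}\log w+\lambda_0/2$. For $p=1,2$, we obtain
\[
-\frac1p\frac{\mathrm d}{\mathrm dt}\|U\|_{L^p_{x,v}}^p+\frac\lambda2\|U\|_{L^p_{x,v}}^p\leq\|U\|_{L^p_{x,v}}^{p-1}\|\psi/m\|_{L^p_{x,v}},
\]
and the analogous forward inequality for $V$. These imply the $L^p$ bounds. The $L^\infty$ bound follows by comparing $|U|$ with the supersolution $\int_t^T\|\psi(t')/m(t')\|_{L^\infty_{x,v}}\dd t'$.
\end{proof}

From now on, $\lambda\geq\lambda_0$. The next lemma is the dual form of velocity averaging.

\begin{lemma}\label{l:dual}
Let $\psi$ be supported in $(0,T)\times B_{T+3}(0)\times B_3(j_0)$. Then
\[
\|S\psi/m_{195}\|_{L^2}\lesssim w_{j_0}^{-189}\min\big\{\lambda^{-1}\|\psi\|_{L^2},\ \|\psi\|_{L^2_tH^{-\beta}_xH^\nu_v}\big\}.
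\]
\end{lemma}

\begin{proof}
The first bound is contained in Lemma \ref{l:linear}. For the second, take $\phi$ with $\|m_{195}\phi\|_{L^2}=1$, and let $y$ solve \eqref{e.forward} with $y_0=0$. Then $\int\phi\,S\psi=\int y\psi$ and $\lambda\|m_{195}y\|_{L^2}\lesssim1$.

Let $\tilde y$ be $y$ multiplied by smooth cutoffs in $x$ and $v$ that equal $1$ on $B_{T+3}(0)$ and $B_3(j_0)$. For $|x|\lesssim1$, we have $m_{195}\gtrsim w^{195}$. The equation and Lemma \ref{l:Qbound} therefore give
\[
\|\tilde y\|_{L^2}+\|\cT\tilde y\|_{L^2_{t,x}H^{-\kappa}_v}\lesssim w_{j_0}^{-189}.
\]
By Lemma \ref{l:averaging}, $\|\tilde y\|_{L^2_tH^\beta_xH^{-\nu}_v}\lesssim w_{j_0}^{-189}$. Since $\int y\psi=\int\tilde y\psi$, the claim follows.
\end{proof}

\subsection{The gain of regularity}

Fix $\kappa_2\in(\kappa,\kappa_1)$, which is possible by \eqref{e.gap}, and let $\alpha_0=1-\kappa/\kappa_2$. The following is the key estimate of the paper.

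\begin{proposition}\label{p:backward}
Let $\psi$ be supported in $(0,T)\times B_1(0)\times B_1(j_0)$. Then
\[
\|S\psi\|_{Z^\kappa_{214}}\lesssim\lambda^{-\alpha_0}\,w_{j_0}^{-189}\|\psi\|_{L^2_{t,x}H^\nu_v}.
\]
\end{proposition}

\begin{proof}
Normalize $\|\psi\|_{L^2_{t,x}H^\nu_v}=w_{j_0}^{189}$, and put $u=S\psi$. By Lemma \ref{l:dual} and \eqref{e.m},
\begin{equation}\label{e.u0}
\|u\|_{Z^0_{214}}\lesssim\lambda^{-1}.
\end{equation}
Let $\mu\in\{0,\kappa\}$ be such that
\[
M_\mu:=\Theta_\mu(B_\eps)\|u\|_{Z^\mu_{214}}
\]
is finite. By \eqref{e.Theta} and \eqref{e.u0}, this is the case for $\mu=0$. Fix $0<|z|\leq1$.

\smallskip
\noindent\emph{Step 1: Splitting the source.}
Let $L\geq1$ be chosen later, and put $N=L^{\beta/\nu}\leq L$. Let $\psi^\flat$ be the mollification of $\psi$ at scale $1/L$ in $x$ and at scale $1/N$ in $v$, with a mollifier supported in the unit ball. Let $\psi^\sharp=\psi-\psi^\flat$.

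Mollifying first in $v$ and then in $x$, we write $\psi^\sharp$ as a sum of two terms. The first has norm $\lesssim N^{-\nu}w_{j_0}^{189}=L^{-\beta}w_{j_0}^{189}$ in $L^2$. The second has norm $\lesssim L^{-\beta}w_{j_0}^{189}$ in $L^2_tH^{-\beta}_xH^\nu_v$. Both norms are invariant under $\tau_z$, so Lemma \ref{l:dual} gives
\begin{equation}\label{e.high}
\|S\psi^\sharp/m_{195}\|_{L^2}+\|S\tau_z\psi^\sharp/m_{195}\|_{L^2}\lesssim L^{-\beta}.
\end{equation}
For the mollified part,
\[
\|\psi^\flat\|_{L^1_tL^\infty_{x,v}}\lesssim L^{3/2}N^{3/2-\nu}w_{j_0}^{189}=L^Dw_{j_0}^{189},\qquad\|\tau_z\psi^\flat-\psi^\flat\|_{L^1}\lesssim L|z|\,w_{j_0}^{189}.
\]
Lemma \ref{l:linear} then yields
\begin{equation}\label{e.low}
\|S\psi^\flat/m_{195}\|_{L^\infty}\lesssim L^D,\qquad\|S(\tau_z\psi^\flat-\psi^\flat)/\bar m_{223}\|_{L^1}\lesssim L|z| .
\end{equation}

\smallskip
\noindent\emph{Step 2: Comparison with a shifted solution.}
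The function $\tau_zu$ solves \eqref{e.backward} with $g$ and $\psi$ replaced by $\tau_zg$ and $\tau_z\psi$. Therefore
\begin{equation}\label{e.shift}
\tau_zu-u=S(\tau_z\psi-\psi)+SE_z,\qquad E_z=\cA^\eps_{\tau_zg-g}\tau_zu .
\end{equation}
Apply Corollary \ref{c:trilinear} with $n=214$, $\varrho=1$ and $F=\operatorname{sgn}(E_z)/\bar m_{223}$. Together with Lemmas \ref{l:linear} and \ref{l:coefficient}, this gives
\begin{equation}\label{e.error}
\|SE_z/\bar m_{223}\|_{L^1}\lesssim\|E_z/\bar m_{223}\|_{L^1}\lesssim\|\tau_zg-g\|_{X^{-\nu}_{223}}M_\mu\lesssim|z|^\beta M_\mu .
\end{equation}

\smallskip
\noindent\emph{Step 3: Interpolation.}
We have two decompositions $\tau_zu-u=P_1+R_1=P_2+R_2$, namely
\begin{align*}
P_1&=S(\tau_z\psi^\flat-\psi^\flat)+SE_z,&R_1&=S\tau_z\psi^\sharp-S\psi^\sharp,\\
P_2&=\tau_zS\psi^\flat-S\psi^\flat,&R_2&=\tau_zS\psi^\sharp-S\psi^\sharp .
\end{align*}
Hence, pointwise,
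\[
|\tau_zu-u|\leq|P_1|^{1/2}|P_2|^{1/2}+|R_1|+|R_2| .
\]
On the set $(0,T)\times B_1(i)\times B_1(j)$, the bounds \eqref{e.m}, \eqref{e.high}, \eqref{e.low} and \eqref{e.error} give
\begin{gather*}
\|P_1\|_{L^1}\lesssim w_j^{224}\big(L|z|+|z|^\beta M_\mu\big),\qquad\|P_2\|_{L^\infty}\lesssim\br i^{-8}w_j^{204}L^D,\\
\|R_1\|_{L^2}+\|R_2\|_{L^2}\lesssim\br i^{-8}w_j^{204}L^{-\beta}.
\end{gather*}
It follows that
\[
\|\tau_zu-u\|_{Z^0_{214}}\lesssim L^{D/2}\big(L|z|+|z|^\beta M_\mu\big)^{1/2}+L^{-\beta}.
\]
Choose $L=|z|^{-\beta/(D+2\beta)}$. Then $L|z|\leq|z|^{1/2}\leq|z|^\beta$ and $L^D|z|^\beta=L^{-2\beta}=|z|^{2\kappa_1}$. Thus
\begin{equation}\label{e.increment}
\|\tau_zu-u\|_{Z^0_{214}}\lesssim|z|^{\kappa_1}(1+M_\mu)^{1/2}.
\end{equation}

\smallskip
\noindent\emph{Step 4: Conclusion.}
Let $U=\chi_i(x)\chi_j(v)u$. By \eqref{e.u0} and \eqref{e.increment},
\[
\|\tau_zU-U\|_{L^2}\lesssim\br i^{-4}w_j^{214}|z|^{\kappa_1}(1+M_\mu)^{1/2}.
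\]
The shift multiplies $\hat U(t,k,\xi)$ by $\exp(ik\cdot z_1+i(\xi+tk)\cdot z_2)$. Square the last estimate and integrate it against $|z|^{-6-2\kappa_2}\dd z$ over $|z|\leq1$. Together with \eqref{e.u0}, this bounds the $L^2$ norm of $(|k|+|\xi+tk|)^{\kappa_2}\hat U$. Since $|\xi|\lesssim|k|+|\xi+tk|$, we find
\begin{equation}\label{e.closed}
\|u\|_{Z^{\kappa_2}_{214}}\lesssim(1+M_\mu)^{1/2}.
\end{equation}
Taking $\mu=0$ shows that the left side is finite, so $M_\kappa<\infty$. We may therefore take $\mu=\kappa$. By \eqref{e.Theta}, $M_\kappa\lesssim\|u\|_{Z^{\kappa_2}_{214}}$, and \eqref{e.closed} gives $\|u\|_{Z^{\kappa_2}_{214}}\lesssim1$. Interpolating with \eqref{e.u0} completes the proof.
\end{proof}

\section{Uniqueness and stability}\label{s:uniqueness}

Let $f$ and $g$ be as in Theorem \ref{t:stability}. Proposition \ref{p:backward} loses $25$ powers of $w$. When $\gamma>0$, the factor $\varrho=3/4$ in Corollary \ref{c:trilinear} makes up for this. When $\gamma\leq0$, we must first remove the collisions in which a fast particle transfers a large amount of momentum. These are not singular and can be estimated without loss.

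If $\gamma\leq0$, let $\cA^{\rm far}_G$ and $\cA^{\rm near}_G$ be the operators of Corollary \ref{c:trilinear} for the kernels
\[
\tilde B_l=B1_{\{\theta>1/\br l\}}\qquad\text{and}\qquad\tilde B_l=B1_{\{\theta\leq1/\br l\}},
\]
respectively. If $\gamma>0$, put $\cA^{\rm far}_G=0$ and $\cA^{\rm near}_G=\cA_G$. In both cases $\cA_G=\cA_G^{\rm far}+\cA_G^{\rm near}$. Since $\frac34\cdot214+9<170$, Corollary \ref{c:trilinear} gives
\begin{equation}\label{e.near}
\Big|\int f\cA^{\rm near}_Gu\Big|\lesssim\|G\|_{X^{-\nu}_{170}}\|u\|_{Z^\kappa_{214}}.
\end{equation}
Define $Q^{\rm far}(G,f)$ by $\int Q^{\rm far}(G,f)\,u=\int f\cA_G^{\rm far}u$.

\begin{lemma}\label{l:far}
Let $n\in\{170,223\}$, and let $m$ be a translate in $x$ of $m_n$. Then
\[
\|m\,Q^{\rm far}(G,f)\|_{L^2}\lesssim\|mG\|_{L^2}.
\]
If $n=170$, we also have $\|m\,Q^{\rm far}(G,f)\|_{L^2}\lesssim\|G\|_{X^{-\nu}_{189}}$.
\end{lemma}

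\begin{proof}
We may assume that $\gamma\leq0$ and $m=m_n$. We test against $u=mU$ with $\|U\|_{L^2}=1$.

If $n=170$, then $\|u\|_{Z^0_{179}}\lesssim1$ by \eqref{e.m}, and $\Theta_0(\tilde B_l)\lesssim\br l$ by \eqref{e.Theta}. The second claim follows from Corollary \ref{c:trilinear} with $\mu=0$ and $\varrho=1$.

For the first claim, fix $(t,x)$ and put $H=m|G|$. The collisions in question have $\theta\br{v_*}\gtrsim1$, so $\br{v'}\lesssim\theta\vv\br{v_*}$ by \eqref{e.geometry}. The derivative of $\log m$ with respect to $\log\vv$ lies in $[n,n+9]$. Therefore
\[
m'/m_*\lesssim\theta^n\vv^{n+9},\qquad m/m_*\leq\vv^{n+9}\br{v_*}^{-n}.
\]
Also $f\lesssim\vv^{-n-13}$, and the integral of $B$ over these angles is $\lesssim|v-v_*|^\gamma\br{v_*}$. Hence
\begin{multline*}
\Big|\int f\cA^{\rm far}_Gu\dd v\Big|\lesssim\iiint|v-v_*|^\gamma\vv^{-4}\theta^{n-3}H_*|U'|\dd\sigma\dd v_*\dd v\\
+\iint|v-v_*|^\gamma\vv^{-4}\br{v_*}^{-4}H_*|U|\dd v_*\dd v .
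\end{multline*}
Since $\gamma\leq0$, the integral $\int|v-v_*|^\gamma\vv^{-4}\dd v$ is bounded uniformly in $v_*$. Apply Cauchy--Schwarz to both terms, and use \eqref{e.singular} for the factor containing $|U'|^2$. Both terms are $\lesssim\|H\|_{L^2_v}\|U\|_{L^2_v}$, and we integrate in $(t,x)$.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorems \ref{t:uniqueness} and \ref{t:stability}]
Let $\lambda\geq\lambda_0$ and $\eps\in(0,1]$. Put $h=e^{-\lambda t}(f-g)$ and $\hin=\fin-\gin$, and let
\[
d=\sup_{x_0}\|w^{180}\hin\|_{L^2(B_1(x_0)\times\R^3)}.
\]

\smallskip
\noindent\emph{Step 1: The equation for the difference.}
Using $e^{-\lambda t}\varphi$ in the two weak formulations, we find
\begin{equation}\label{e.h}
\int h\,(-\cT\varphi+\lambda\varphi-\cA_g^\eps\varphi)=\int\hin\,\varphi(0)+\int f\cA_h\varphi+\mathcal E(\varphi),
\end{equation}
where
\[
\mathcal E(\varphi)=\int h(\cA_g-\cA^\eps_g)\varphi+\int e^{-\lambda t}\big[f(\cA^{\eps_1}_f-\cA_f)\varphi-g(\cA^{\eps_2}_g-\cA_g)\varphi\big].
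\]
By Corollary \ref{c:trilinear} and \eqref{e.Theta},
\begin{equation}\label{e.E}
|\mathcal E(\varphi)|\lesssim(\eps+\eps_1+\eps_2)^\alpha\|\varphi\|_{Z^\kappa_{214}}.
\end{equation}

Let $h_1$ solve \eqref{e.forward} with $y_0=\hin$ and $\phi=Q^{\rm far}(h,f)$, and put $h_2=h-h_1$. By \eqref{e.class} and Lemmas \ref{l:linear} and \ref{l:far} with $n=223$, both $h_1$ and $h_2$ lie in $X^0_{223}$. In particular, the quantities
\[
N_1=\sup_{x_0}\|m_{170}(t,x-x_0,v)\,h_1\|_{L^2},\qquad N_2=\|h_2\|_{X^{-\nu}_{189}}
\]
are finite, and
\begin{equation}\label{e.sum}
\|h\|_{X^{-\nu}_{170}}\lesssim N_1+N_2 .
\end{equation}
Subtracting the equation for $h_1$ from \eqref{e.h} gives
\begin{equation}\label{e.h2}
\int h_2\,(-\cT\varphi+\lambda\varphi-\cA_g^\eps\varphi)=\int f\cA^{\rm near}_h\varphi+\mathcal E(\varphi).
\end{equation}

\smallskip
\noindent\emph{Step 2: The estimate of $N_1$.}
Write $Q^{\rm far}(h,f)=Q^{\rm far}(h_1,f)+Q^{\rm far}(h_2,f)$, and apply the two bounds of Lemma \ref{l:far} to the two terms. Lemma \ref{l:linear} with $n=170$ yields
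\begin{equation}\label{e.N1}
N_1\lesssim d+\lambda^{-1}(N_1+N_2).
\end{equation}

\smallskip
\noindent\emph{Step 3: The estimate of $N_2$.}
Let $\psi$ be as in Proposition \ref{p:backward}, and let $u=S\psi$. We claim that \eqref{e.h2} holds for $\varphi=u$.

The operator $\cA^\eps_g$ is bounded on $L^2_v$ and moves velocities by at most $2/\eps$, so it is bounded on $Z^0_{214}$. Hence $u\in Z^\kappa_{214}$ and $\cT u\in Z^0_{214}$. Average $\tau_zu$ against a mollifier in $z$, which commutes with $\cT$, and multiply by $\zeta(|x|/R)\zeta(|v|/R)$. The resulting functions are smooth and compactly supported in $(x,v)$, are $H^1$ in time, and vanish at $t=T$. They are therefore admissible in \eqref{e.h2}.

These functions are bounded in $Z^\kappa_{214}$, and their images under $\cT$ are bounded in $Z^0_{214}$. They converge to $u$, and their images to $\cT u$, in each of the corresponding local norms. Since $h_2\in X^0_{223}$, the claim follows by dominated convergence in the sums over cubes, as in the proof of Corollary \ref{c:trilinear}.

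Now \eqref{e.near}, \eqref{e.E}, \eqref{e.sum} and Proposition \ref{p:backward} give
\[
\Big|\int h_2\psi\Big|\lesssim\lambda^{-\alpha_0}\big(N_1+N_2+(\eps+\eps_1+\eps_2)^\alpha\big)\,w_{j_0}^{-189}\|\psi\|_{L^2_{t,x}H^\nu_v}.
\]
Take $\psi=\chi_{j_0}(v)\tilde\psi$ with $\tilde\psi\in L^2((0,T)\times B_1(0);H^\nu_v)$ arbitrary. By duality, this bounds $w_{j_0}^{189}\|h_2\|_{0,j_0,-\nu}$. The hypotheses and the quantities $N_1$, $N_2$ are invariant under lattice translations in $x$, so the same bound holds on every ball $B_1(i)$. Thus
\begin{equation}\label{e.N2}
N_2\lesssim\lambda^{-\alpha_0}\big(N_1+N_2+(\eps+\eps_1+\eps_2)^\alpha\big).
\end{equation}

\smallskip
\noindent\emph{Step 4: Conclusion.}
The constants in \eqref{e.N1} and \eqref{e.N2} do not depend on $\lambda$ or $\eps$. Add the two inequalities, and fix $\lambda$ so large that $N_1+N_2$ is absorbed on the left. By \eqref{e.sum},
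\[
\|f-g\|_{X^{-\nu}_{170}}\lesssim d+(\eps+\eps_1+\eps_2)^\alpha .
\]
Let $\eps\to0$. Since $\nu\leq1$, summing over the velocity cubes gives Theorem \ref{t:stability}. Theorem \ref{t:uniqueness} is the case $d=\eps_1=\eps_2=0$.
\end{proof}

\section{Existence of solutions}\label{s:existence}

\begin{proof}[Proof of Corollary \ref{c:soft}]
We use two results of \cite{HST} for the kernels \eqref{e.standard} with $\gamma\in(-3,0)$. Let $\fin\geq0$ with $\vv^q\fin$ bounded, where $q>3+2s$. By \cite[Theorem 1.3 and Section 4.5]{HST}, there is a weak solution $f\geq0$ on some interval $[0,T]$, with $\vv^qf$ bounded. If $\fin$ has a positive lower bound on a ball, \cite[Theorem 1.1]{HST} provides such a solution that is classical for $t>0$. Take $q=250$ and apply Theorem \ref{t:uniqueness}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gaussian}]
Let $\cM=Ne^{-c'\vv^2}$ with $c'\in[c/2,c]$. We claim that if $0\leq F\leq\cM$, then
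\begin{equation}\label{e.barrier}
Q_\eps(F,\cM)\leq C_0N\vv^2\cM,
\end{equation}
where $C_0$ depends only on $\gamma$, $s$, $\Lambda$ and $c$. Since $\cM'\cM_*'=\cM\cM_*$,
\[
\frac{Q_\eps(F,\cM)}{\cM}=\iint B_\eps\frac{F_*'}{\cM_*'}(\cM_*-\cM_*')\dd\sigma\dd v_*+\iint B_\eps(F_*'-F_*)\dd\sigma\dd v_* .
\]
Exchange the roles of $v$ and $v_*$ in \eqref{e.geometry} and \eqref{e.cancellation}. The second integral is then at most $CN\vv^{\gamma_+}$. We also have $|v_*'|\leq|v_*|+\theta|v|$. Treating the cases $\theta|v|\leq1$ and $\theta|v|>1$ separately, we get $\cM_*-\cM_*'\leq C\theta|v|\br{v_*}\cM_*$. So the first integral is at most $CN\vv^{1+\gamma_+}$, and \eqref{e.barrier} follows.

Now take $c'=c-C_0Nt$ and $T=c/(2C_0N)$, so that $\cT\cM=C_0N\vv^2\cM$. Starting from $F_0=0$, solve
\[
\cT F_{k+1}=Q_\eps(F_k,F_{k+1}),\qquad F_{k+1}(0)=\fin .
\]
When $F_k\geq0$, this linear equation preserves order. By \eqref{e.barrier} and induction, $0\leq F_k\leq\cM$ for all $k$. For fixed $\eps>0$, $Q_\eps$ is a bounded bilinear map for the norm $\|\cdot/\cM(t)\|_{L^\infty}$, and $\cM$ increases with $t$. The iteration therefore converges on $[0,T]$ to a solution $f^\eps$ for the kernel $B_\eps$, with $0\leq f^\eps\leq\cM$.

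By Theorem \ref{t:stability}, the family $f^\eps$ is Cauchy as $\eps\to0$, with the rate $\eps^\alpha$. Its limit $f$ satisfies $0\leq f\leq\cM$. The velocity averages of $f^\eps$ converge strongly in $L^2_{\rm loc}$, so $f^\eps f^\eps_*\to ff_*$ weakly-$*$ in the variables $(t,x,v,v_*)$. For a test function $\varphi$, the integrals $\int B_\eps(\varphi'-\varphi)\dd\sigma$ converge pointwise, have bounded support in $x$, and are dominated by $C|v-v_*|^{\gamma+1}$. The Gaussian bound lets us pass to the limit in \eqref{e.weak}. Thus $f$ is a weak solution, and it is unique by Theorem \ref{t:uniqueness}.
\end{proof}

\end{document}
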